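# A pigeonhole proof of the strong consistency of the Krichevsky–Trofimov estimator for the number of communities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cerqueira–Leonardi theorem says that the penalized Krichevsky–Trofimov estimator eventually equals the number of communities of a stochastic block model, almost surely. It needs no upper bound on that number and holds whenever the expected degree diverges. We give a short, self-contained proof. The hard half, excluding underestimation, has so far rested on an asymptotic analysis of the profile likelihood. We replace that analysis by the pigeonhole principle and one application of the Cauchy–Schwarz inequality. The argument treats dense and sparse graphs together, and also covers sufficiently large bounded degree.

## 1. The theorem

Write $[k]=\{1,\dots,k\}$. A $k$-block model is specified by a probability vector $\theta$ on $[k]$ and a symmetric matrix $P\in[0,1]^{k\times k}$. The vertices $1,\dots,n$ receive independent labels with law $\theta$. Given the labels $y\in[k]^n$, each pair $\{i,j\}$ is an edge independently with probability $P_{y_iy_j}$. Thus the labels $y$ and the adjacency matrix $x$ have joint probability $\theta(y)f_P(x\mid y)$, where

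$$
\theta(y)=\prod_{a}\theta_a^{n_a},\qquad
f_P(x\mid y)=\prod_{a\le b}P_{ab}^{o_{ab}}(1-P_{ab})^{n_{ab}-o_{ab}} .
$$

Here $n_a$ counts the vertices with label $a$, $n_{ab}$ counts the unordered vertex pairs with labels $a,b$, and $o_{ab}$ counts the edges among those pairs. Throughout, $0^0=1$.

The Krichevsky–Trofimov (KT) prior draws $\theta$ from $\mathrm{Dirichlet}(\frac12,\dots,\frac12)$ and each $P_{ab}$, $a\le b$, from $\mathrm{Beta}(\frac12,\frac12)$, all independently. Let $w_k(y)$ and $q_k(x\mid y)$ be the prior means of $\theta(y)$ and $f_P(x\mid y)$. The KT mixture is

$$
\mathrm{KT}_k(x)=\sum_{y\in[k]^n}w_k(y)\,q_k(x\mid y). \tag{1}
$$

Each of $w_k$, $q_k(\cdot\mid y)$ and $\mathrm{KT}_k$ is a probability distribution.

Fix $\epsilon>0$. For an observed graph $A$ on $n$ vertices, the estimator of [1] is

$$
\hat k_n=\operatorname*{arg\,max}_{1\le k\le n}\{\log \mathrm{KT}_k(A)-\mathrm{pen}(k,n)\},
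$$

with ties broken arbitrarily, where

$$
\mathrm{pen}(k,n)=\Big[\tfrac{k(k-1)(2k-1)}{12}+\tfrac{k(k-1)}2+\tfrac{(1+\epsilon)(k-1)}2\Big]\log n
=\sum_{j=2}^k\frac{j^2+\epsilon}{2}\,\log n. \tag{2}
$$

**The true model.** The hidden labels $Z$ and the graph $A$ come from a model of order $k_0$ with parameters $(\pi,\rho_nS)$. The vector $\pi$ and the symmetric matrix $S\in[0,1]^{k_0\times k_0}$ are fixed, and $0<\rho_n\le1$. As in [1], having order $k_0$ entails that every $\pi_a$ is positive and that no two rows of $S$ are equal. Hence the constants

$$
\alpha=\min_a\pi_a,\qquad
\delta=\min_{a\ne b}\max_c|S_{ac}-S_{bc}|,\qquad
\gamma=\frac{\alpha^2\delta^2}{512}
$$

lie in $(0,1]$; if $k_0=1$, put $\delta=1$. Entries of $S$ may equal $0$ or $1$. The graphs for different $n$ may be defined on a common probability space in any way.

> **Theorem.** Suppose that $n\rho_n\to\infty$, or more generally that
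> $$\gamma\, n\rho_n\ge 3\log k_0\quad\text{for all large } n. \tag{3}$$
> Then $\mathbb P(\hat k_n>k_0)=O(n^{-1-\epsilon/2})$, and $\mathbb P(\hat k_n<k_0)$ is exponentially small in $n$. Consequently, almost surely, $\hat k_n=k_0$ for all large $n$.

The main theorem of [1] (Theorem 2 there) is the last assertion in the dense regime, $\rho_n=1$, and in the sparse regime, $\rho_n\to0$ with $n\rho_n\to\infty$.

## 2. Previous proofs and what is new

Wang and Bickel [3] studied a penalized likelihood estimator with a bounded set of candidate orders and a penalty of order $n\log n$. Cerqueira and Leonardi [1] introduced the estimator above and stated its strong consistency. They exclude overestimation by a change of measure, following Gassiat and Boucheron [4]. To exclude underestimation, they maximize the likelihood over parameters and labelings and pass to a limit, separately in the two regimes. They then use [3, Lemma A.2] to identify the best smaller model as a merger of two true communities.

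Cerqueira, Leonardi and Matias [2] recently pointed out that the proof of that lemma uses a convexity property which fails in general. They prove the required profile-likelihood inequality, their (3.3), without it. As described in their Section 3, the repair is carried out in an appendix and again has a dense case and a sparse case. The simplest complete proof known to me is therefore [1] together with this repair. The related results in [5, 6, 7] also go through profile likelihoods.

**The new contribution is Lemma 2 below**, which replaces this entire analysis. The idea is as follows. Take one vertex from each true community. A labeling with fewer than $k_0$ labels gives two of them the same label, and so predicts that they are equally likely to be adjacent to any third vertex. For a suitable third vertex this prediction is false. One can place order $n^2$ independent bets against such predictions. These bets are exactly fair for *every* matrix of the smaller model, so that matrix never has to be estimated.

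The resulting inequality is non-asymptotic. It gives the exponential bound and the weaker hypothesis (3) with no extra work.

The other ingredients are known:

- Lemma 1 is the classical KT bound [8], applied as in [1] but without explicit constants.
- The treatment of $k>k_0$ is a shortened form of the argument in [1, 4].
- Comparing two proportions through paired observations goes back at least to Wald [9]. Products of fair bets are standard in the theory of e-values; see [10] for two-sample problems.
- Square-root likelihood bounds summed over labelings are used by van Waaij and Kleijn [11] for block models with two edge probabilities.

Beyond elementary probability, the proof uses only the Dirichlet integral, Stirling's formula, and Hoeffding's bound $\mathbb P(\mathrm{Bin}(n,r)\le n(r-t))\le e^{-2nt^2}$ for $t\ge0$.

## 3. Proof

Let $p(x)=\mathbb P(A=x)$ be the true law of the graph.

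### 3.1 The mixture dominates each of its models up to a power of $n$

**Lemma 1.** *For each $k$ there is a constant $C_k$ such that, for all $n$, all graphs $x$ and all $k$-block parameters $(\theta,P)$,*

$$
\sum_{y\in[k]^n}\theta(y)f_P(x\mid y)\le C_k\,n^{(k+1)^2/2-1}\,\mathrm{KT}_k(x).
$$

*Proof.* For fixed $h>0$, Stirling's formula shows that the ratio of $\Gamma(\ell+h)$ to $(\ell/e)^\ell(\ell+1)^{h-1/2}$ tends to $\sqrt{2\pi}$. The ratio therefore stays between two positive constants over all integers $\ell\ge0$.

Let $U\sim\mathrm{Dirichlet}(\frac12,\dots,\frac12)$ have $d$ coordinates, and let $m_1,\dots,m_d\ge0$ be integers with sum $m$. For some $c_d>0$ depending only on $d$, we obtain

$$
\mathbb E\prod_jU_j^{m_j}
=\frac{\Gamma(d/2)}{\Gamma(1/2)^d}\,\frac{\prod_j\Gamma(m_j+1/2)}{\Gamma(m+d/2)}
\ \ge\ \frac{c_d}{(m+1)^{(d-1)/2}}\cdot\frac{\prod_jm_j^{m_j}}{m^m}.
$$

The last fraction is the maximum of $\prod_ju_j^{m_j}$ over probability vectors $u$, by the weighted AM–GM inequality.

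Apply this once to the labels, with $d=k$ and $m+1\le2n$. Apply it also to each of the $k(k+1)/2$ factors of $f_P$, with $d=2$ and $m+1=n_{ab}+1\le n^2$. Multiplying gives

$$
\theta(y)f_P(x\mid y)\le C_k\,n^{(k-1)/2+k(k+1)/2}\,w_k(y)\,q_k(x\mid y).
$$

The exponent equals $(k+1)^2/2-1$. Now sum over $y$. ∎

### 3.2 Too few labels cannot imitate the true model

**Lemma 2.** *For $1\le k<k_0$, $n>2/\alpha$ and $\lambda>0$,*

$$
\mathbb P\big(p(A)\le\lambda\,\mathrm{KT}_k(A)\big)\le k_0e^{-\alpha^2n/2}+\sqrt\lambda\;k_0^{2n}\,e^{-\gamma n^2\rho_n}.
$$

*Proof.* Call $z\in[k_0]^n$ *good* if each of the $k_0$ labels occurs in it at least $N=\lceil\alpha n/2\rceil$ times. By Hoeffding's bound, $Z$ fails to be good with probability at most $k_0e^{-\alpha^2n/2}$. Fix a good $z$ and any $y\in[k]^n$.

*Step 1: the bets.* Choose disjoint vertex sets $T_1,\dots,T_N$, each consisting of one vertex of each $z$-label. For every pair $r<s$, make two choices.

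- Since $|T_r|=k_0>k$, we can choose distinct $i,i'\in T_r$ with $y_i=y_{i'}$.
- Since $z_i\ne z_{i'}$ and $T_s$ contains every $z$-label, we can choose $j\in T_s$ with $|S_{z_iz_j}-S_{z_{i'}z_j}|\ge\delta$.

Exchange $i$ and $i'$ if necessary, so that $S_{z_iz_j}-S_{z_{i'}z_j}\ge\delta$. Put $X_{rs}(x)=x_{ij}-x_{i'j}\in\{-1,0,1\}$, and define

$$
L(x)=\prod_{r<s}\Big(1+\frac\delta8X_{rs}(x)\Big)>0.
$$

All choices depend only on $z$ and $y$, not on the graph. The variable $X_{rs}$ involves only vertex pairs between $T_r$ and $T_s$. So the $X_{rs}$ are independent whenever the edges are.

*Step 2: the bets are fair under $y$ and favourable under $z$.* Under $f_P(\cdot\mid y)$, each $X_{rs}$ has mean $P_{y_iy_j}-P_{y_{i'}y_j}=0$. Hence $L$ has mean $1$, whatever $P$ is. Averaging over $P$ gives

$$
\sum_xq_k(x\mid y)L(x)=1. \tag{4}
$$

In the true model, given $Z=z$, each $X_{rs}$ has mean at least $\delta\rho_n$ and second moment at most $2\rho_n$. For $|t|\le\frac12$ we have $\frac1{1+t}=1-t+\frac{t^2}{1+t}\le1-t+2t^2$. So each factor of $1/L$ has conditional mean at most

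$$
1-\frac\delta8\cdot\delta\rho_n+2\cdot\frac{\delta^2}{64}\cdot2\rho_n
=1-\frac{\delta^2\rho_n}{16}\le e^{-\delta^2\rho_n/16}.
$$

Since $N\ge2$, the number of factors is $\binom N2\ge N^2/4\ge\alpha^2n^2/16$. By independence,

$$
\mathbb E\big[L(A)^{-1}\mid Z=z\big]\le e^{-2\gamma n^2\rho_n}. \tag{5}
$$

*Step 3: Cauchy–Schwarz.* Let $B_y=\{x:p(x)\le\lambda q_k(x\mid y)\}$. By (4), $\sum_{x\in B_y}p(x)L(x)\le\lambda$. Together with (5), this gives

$$
\mathbb P(A\in B_y,\ Z=z)^2
\le\mathbb E\big[L(A)\mathbf 1_{\{A\in B_y\}}\big]\;\mathbb E\big[L(A)^{-1}\mathbf 1_{\{Z=z\}}\big]
\le\lambda e^{-2\gamma n^2\rho_n}. \tag{6}
$$

By (1), $\mathrm{KT}_k(x)$ is an average of the numbers $q_k(x\mid y)$. So $p(A)\le\lambda\mathrm{KT}_k(A)$ forces $A\in B_y$ for some $y$. Take square roots in (6) and sum over the at most $k_0^{2n}$ pairs $(y,z)$ with $z$ good. Adding the probability that $Z$ is not good proves the lemma. ∎

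### 3.3 Proof of the theorem

Let $n>2/\alpha$. Then $n>2k_0$, so $k_0$ is among the candidates. If $\hat k_n=k$, the score of $k$ is at least that of $k_0$. Lemma 1, applied to the true model, then gives

$$
p(A)\le\lambda_k\mathrm{KT}_k(A),\qquad\text{where }\ 
\lambda_k=C_{k_0}\,n^{(k_0+1)^2/2-1}\,e^{\mathrm{pen}(k_0,n)-\mathrm{pen}(k,n)}. \tag{7}
$$

*Overestimation.* The event (7) has probability at most $\sum_x\lambda_k\mathrm{KT}_k(x)=\lambda_k$. By (2), $\lambda_{k_0+1}=C_{k_0}n^{-1-\epsilon/2}$ and $\lambda_{k+1}\le\lambda_k/2$. Therefore

$$
\mathbb P(\hat k_n>k_0)\le\sum_{k>k_0}\lambda_k\le2C_{k_0}\,n^{-1-\epsilon/2}.
$$

*Underestimation.* We may assume $k_0\ge2$. For each of the finitely many $k<k_0$, the number $\lambda_k$ is a constant times a fixed power of $n$. By Lemma 2 and (3), for large $n$,

$$
\mathbb P(\hat k_n=k)\le k_0e^{-\alpha^2n/2}+\sqrt{\lambda_k}\;k_0^{-n},
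$$

which is exponentially small in $n$.

Thus $\sum_n\mathbb P(\hat k_n\ne k_0)<\infty$, and the Borel–Cantelli lemma completes the proof. ∎

## 4. Remarks

**What has been removed.** The table compares the two routes.

| Task | Route of [1], repaired in [2] | Here |
|---|---|---|
| Handle the smaller model's parameters | Maximize, then analyze a nonlinear function of block counts at a data-dependent labeling | Identity (4), which holds for every $P$ |
| Show that fewer blocks fit worse | Prove a strict gap between limits of normalized profile likelihoods | Pigeonhole in a set of $k_0$ vertices |
| Cover dense and sparse graphs | Two cases | One estimate, (5) |
| Exclude $k>k_0$ | Separate ranges $k\le\log n$ and $k>\log n$ | One geometric series |

The proof needs no concentration estimate for edge counts, no expansion of the entropy function, and no optimization over couplings of labelings. It does not identify the exact limit of the normalized log-likelihood ratio, which the theorem does not require.

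**Maximum likelihood.** The same two lemmas also prove the non-underestimation theorem of [2]. Let $M_k(x)$ be the supremum over $(\theta,P)$ of the left side of Lemma 1. Suppose that $n\rho_n\to\infty$ and $k<k_0$. With $\lambda=e^{\gamma n^2\rho_n}$, the bound in Lemma 2 is summable in $n$. Hence, almost surely, for all large $n$,

$$
M_{k_0}(A)\ \ge\ p(A)\ >\ e^{\gamma n^2\rho_n}\,\mathrm{KT}_k(A)\ \ge\ \frac{e^{\gamma n^2\rho_n}}{C_k\,n^{(k+1)^2/2-1}}\,M_k(A).
$$

It follows that

$$
\liminf_{n\to\infty}\frac1{n^2\rho_n}\log\frac{M_{k_0}(A)}{M_k(A)}\ge\gamma\quad\text{almost surely.}
$$

So if the penalties at orders up to $k_0$ are $o(n^2\rho_n)$, penalized maximum likelihood almost surely underestimates $k_0$ only finitely often. This is [2, Theorem 3.1], with an explicit gap. That paper allows any bounded $S$, which reduces to our setting by rescaling $S$ and $\rho_n$.

**Bounded degree.** The discussion in [1] asks whether consistency is possible at the scale $\rho_n=1/n$. Condition (3) gives a partial answer: the estimator is strongly consistent for $\rho_n=c/n$ whenever $c\ge3\gamma^{-1}\log k_0$. I have not optimized this constant.

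Some lower bound on $c$ is necessary. Consider two equally likely communities, with edge probabilities $a/n$ within communities and $b/n$ between them, where $a,b>0$. If $0<(a-b)^2<2(a+b)$, this model is mutually contiguous with the one-block model of edge probability $(a+b)/(2n)$ [12]. No estimator can then be consistent for both.

## References

1. A. Cerqueira and F. Leonardi, Estimation of the number of communities in the stochastic block model, *IEEE Trans. Inform. Theory* 66 (2020). arXiv:1804.03509.
2. A. Cerqueira, F. Leonardi and C. Matias, Sharp penalization for stochastic block model order estimation, arXiv:2612.10641 (2026).
3. Y. X. R. Wang and P. J. Bickel, Likelihood-based model selection for stochastic block models, *Ann. Statist.* 45 (2017), 500–528.
4. E. Gassiat and S. Boucheron, Optimal error exponents in hidden Markov models order estimation, *IEEE Trans. Inform. Theory* 49 (2003), 964–980.
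5. A. Cerqueira, S. Gallo, F. Leonardi and C. Vera, Consistent model selection for the degree corrected stochastic blockmodel, arXiv:2302.03734.
6. L. Arts, Consistent model selection in a collection of stochastic block models, arXiv:2502.03848.
7. A. Cerqueira and F. Baptistão, Normalized likelihood criteria for model selection in the stochastic block model, arXiv:2604.10205.
8. R. E. Krichevsky and V. K. Trofimov, The performance of universal encoding, *IEEE Trans. Inform. Theory* 27 (1981), 199–207.
9. A. Wald, *Sequential Analysis*, Wiley, 1947.
10. R. Turner, A. Ly and P. Grünwald, Generic e-variables for exact sequential k-sample tests that allow for optional stopping, arXiv:2106.02693.
11. J. van Waaij and B. J. K. Kleijn, Uncertainty quantification in the stochastic block model with an unknown number of classes, arXiv:2005.01362.
12. E. Mossel, J. Neeman and A. Sly, Reconstruction and estimation in the planted partition model, *Probab. Theory Related Fields* 162 (2015), 431–461.
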